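\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Hh}{\mathcal H}

\title{A short proof of the metric Sturm--Liouville theorem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinerberger proved that a continuous function $f=\sum_{k\ge n}a_k\phi_k$ on a compact surface has a zero set of length at least $c\sqrt n\,\|f\|_1/\|f\|_\infty$, up to logarithms. We give a one-page proof of the stronger bound $c\sqrt n\,\|f\|_1^2/\|f\|_2^2$. It consists of projecting the zero set onto the sides of small squares and applying the Cauchy--Schwarz inequality. It uses no optimal transport and no kernel estimates, and it allows a boundary and measurable coefficients. A supplement treats the Dirichlet problem when the boundary is not counted as part of the zero set.
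\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian surface whose boundary is empty or Lipschitz. Let $H=-\operatorname{div}(a\nabla)$, where $a$ is measurable and symmetric, with $\Lambda^{-1}\le a\le\Lambda$. The form domain $V$ of $H$ is $W^{1,2}(M)$ in the closed and Neumann cases, and $W^{1,2}_0(M)$ in the Dirichlet case. Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We write $|E|$ for the measure of $E$. Unless stated otherwise, constants depend only on $M$ and $\Lambda$. The spectral facts we need are
\begin{equation}\label{spec}
\sum_k\lambda_k\langle u,\phi_k\rangle^2=\int_M a\nabla u\cdot\nabla u\quad(u\in V),
\qquad\qquad \lambda_n\asymp n\quad(n\ge2).
\end{equation}
The second is the crude form of Weyl's law, which passes from the Laplacian to $H$ by min--max.

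Let $n\ge2$, and let $f=\sum_{k\ge n}a_k\phi_k$ be real, continuous on $M$ and not identically zero. The main theorem of Steinerberger \cite[Theorem 1]{St} is
\begin{equation}\label{S}
\Hh^1\{f=0\}\gtrsim\frac{\sqrt n}{\sqrt{\log n}}\,
\log\Big(e+n\frac{\|f\|_2}{\|f\|_1}\Big)^{-1/2}\,\frac{\|f\|_1}{\|f\|_\infty}.
\end{equation}

\subsection*{Previous work}
The proofs of \eqref{S} that I know all have two parts. One is the lower bound
\begin{equation}\label{W}
W_1(f_+,f_-)\,\Hh^1\{f=0\}\gtrsim \|f\|_1^2/\|f\|_\infty
\end{equation}
for the Wasserstein distance between the positive and negative parts of a function of mean zero. It is proved in \cite{St} by estimating neighbourhoods of nodal domains. After work of Sagiv and Steinerberger \cite{SS} and of Carroll, Massaneda and Ortega-Cerd\`a \cite{CMO}, it was proved in all dimensions by Cavalletti and Farinelli \cite{CF}, using needle decompositions. De Ponti and Farinelli \cite{DF} gave a shorter proof, using gradient estimates for the heat flow and Wasserstein--Hellinger inequalities.

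The other part is an upper bound for $W_1(f_+,f_-)$. In \cite{St} it comes from Gaussian heat kernel bounds and carries the logarithms. For closed manifolds and smooth coefficients, \cite[Theorem 3]{CMO} gives $W_1\lesssim\lambda_n^{-1/2}\|f\|_1$ by means of Bochner--Riesz type kernels. Mukherjee \cite{Mu} recently obtained the corresponding bound for every $W_p$, $p<\infty$, for the Laplacian, using the wave kernel. Thus the best known form of \eqref{S}, in the closed smooth case, is
\begin{equation}\label{best}
\Hh^1\{f=0\}\gtrsim\sqrt n\,\|f\|_1/\|f\|_\infty .
\end{equation}
An earlier heat flow argument without transport \cite{St0} gives only the power $3/2$ of the norm ratio, unless one assumes a bound on the area of tubes around the zero set.

\subsection*{What is new}
Let
\[
L=\Hh^1\{x\in M\setminus\partial M: f(x)=0\}.
\]
Put $L^*=L$ in the closed and Neumann cases. In the Dirichlet case, where every $\phi_k$ vanishes on $\partial M$, put $L^*=L+\Hh^1(\partial M)$.

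\begin{theorem}\label{A}
In all three cases,
\[
L^*\gtrsim\sqrt n\,\frac{\|f\|_1^2}{\|f\|_2^2}\ \ge\ \sqrt n\,\frac{\|f\|_1}{\|f\|_\infty}.
\]
\end{theorem}

We have $\Hh^1\{f=0\}\ge L^*$, provided that in the Dirichlet case $f$ satisfies the boundary condition. So Theorem \ref{A} gives \eqref{S} with both logarithms removed. Its proof, in Section \ref{main}, is the point of this note. It replaces both parts of the earlier proofs, and it needs no transport, semigroup, elliptic regularity or theory of perimeter.

The Dirichlet case of \eqref{S} can also be read more strictly. One may count only interior zeros, or let the series converge only in $L^2$, so that $f$ need not vanish on $\partial M$. The transport proofs do not cover this: they need $\int f=0$, which does not follow from orthogonality to Dirichlet eigenfunctions. We settle it separately in Section \ref{dir}.

\begin{theorem}\label{B}
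In the Dirichlet case, if $a$ and $\partial M$ are smooth, then, with a constant depending on $M$ and $a$,
\[
L\gtrsim\frac{\sqrt n}{\log n}\,\frac{\|f\|_1}{\|f\|_\infty}.
\]
\end{theorem}

Since $\|f\|_2/\|f\|_1\ge|M|^{-1/2}$, the second logarithm in \eqref{S} is $\gtrsim\log n$. Hence Theorem \ref{B} implies \eqref{S} in the strict reading. Some regularity is necessary here: we show that the strict reading is false for measurable $a$.

\subsection*{Credit for ideas}
Testing $f$ against a function with the same signs is the classical proof of the Sturm--Hurwitz theorem; see \cite{EN}. The lemma below is a folklore projection argument for isoperimetry, in the spirit of Loomis and Whitney \cite{LW}. Discarding a small set before building a Lipschitz test function recalls Buser \cite{Bu}. The ratio $\|f\|_1^2/\|f\|_2^2$ appears in the bound of Hezari and Sogge \cite{HS} for a single eigenfunction, and in Jiang's recent transport-free inequalities on the circle \cite{Ji}. For sums of eigenfunctions on surfaces, the first inequality of Theorem \ref{A} appears to be new.

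\section{Proof of Theorem \ref{A}}\label{main}

\begin{lemma}
Let $F$ be continuous on $(0,r)^2$, and let $\ell=\Hh^1\{F=0\}$. Then $F$ has one strict sign outside a set of area at most $\min(\ell,r)^2$.
\end{lemma}

\begin{proof}
If $\ell\ge r$, remove the whole square. Otherwise let $A$ and $B$ be the projections of $\{F=0\}$ onto the two axes. Projections do not increase length, so $|A|,|B|\le\ell<r$. The complement of $A\times B$ is the union of the vertical segments $\{x\}\times(0,r)$ with $x\notin A$ and the horizontal segments $(0,r)\times\{y\}$ with $y\notin B$. Both kinds occur, and each vertical segment meets each horizontal one. So this complement is connected, and it contains no zero of $F$.
\end{proof}

We may assume $L<\infty$. Steps 1--3 apply to any continuous $f$ and any $0<r\le r_0$, where $r_0$ depends only on $M$.

\medskip\noindent\textbf{Step 1: cover $M$ by squares.}
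There are finitely many sets $Q_j\subset M$, uniformly bi-Lipschitz to $[0,r]^2$ and with bounded overlap, such that every ball $B(x,r)$ of $M$ lies in one of them.

Indeed, fix finitely many bi-Lipschitz charts $[0,1]^2\to M$ whose images have relative interiors covering $M$. For small $r$, every $r$-ball lies in one chart and has diameter at most $Cr$ there. In each chart, take all $2\times2$ blocks of a grid with mesh between $Cr$ and $2Cr$.

\medskip\noindent\textbf{Step 2: separate the signs.}
Let $\ell_j$ be the length of the zero set in $Q_j\setminus\partial M$, so that $\sum_j\ell_j\lesssim L$. By the lemma, $f$ has one strict sign on $Q_j\setminus E_j$, for a set $E_j\subset Q_j$ (in which we include the four edges) with
\begin{equation}\label{Ej}
|E_j|\lesssim\min(\ell_j,r)^2\le r\ell_j .
\end{equation}
Partition $M$ into
\[
E=\bigcup_jE_j,\qquad P=\{f>0\}\setminus E,\qquad N=\{f<0\}\setminus E .
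\]
Then $|E|\lesssim rL$. Also $d(P,N)\ge r$, because two points at distance less than $r$ lie in a common $Q_j$.

\medskip\noindent\textbf{Step 3: the test function.}
With the convention $d(x,\emptyset)=\infty$, put
\[
u(x)=\Big(1-\frac{d(x,P)}r\Big)_+-\Big(1-\frac{d(x,N)}r\Big)_+ .
\]
This function is $(2/r)$-Lipschitz, $|u|\le1$, and $u=\operatorname{sgn}f$ off $E$. Points off $E$ are extrema of $u$, so $\nabla u=0$ at almost all of them. Therefore
\begin{equation}\label{test}
\|f\|_1\le\langle f,u\rangle+2\int_E|f|,\qquad\qquad \|\nabla u\|_2\le\frac2r\,|E|^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: Cauchy--Schwarz.}
Take $r=r_0/\sqrt n$. In the Dirichlet case, add the collar $\{d(x,\partial M)<r\}$ to $E$ before defining $P$, $N$ and $u$. The collar has area $\lesssim r\Hh^1(\partial M)$, and adding it makes $u$ vanish on $\partial M$. So in all cases $u\in V$, \eqref{test} holds, and $|E|\lesssim rL^*$. By \eqref{spec} and \eqref{test},
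\[
\langle f,u\rangle\le\|f\|_2\Big(\sum_{k\ge n}\langle u,\phi_k\rangle^2\Big)^{1/2}
\le\|f\|_2\,\sqrt{\Lambda/\lambda_n}\;\|\nabla u\|_2\lesssim\|f\|_2\,|E|^{1/2}.
\]
Also $\int_E|f|\le\|f\|_2|E|^{1/2}$. Hence
\[
\|f\|_1^2\lesssim\|f\|_2^2\,|E|\lesssim\|f\|_2^2\,\frac{L^*}{\sqrt n}.
\]
This is the first inequality of Theorem \ref{A}. The second is $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. \qed

\section{Supplement: the strict reading of the Dirichlet case}\label{dir}

In the proof of Theorem \ref{B}, constants may depend on $a$. Let $w=\phi_1\ge0$ and $V_n=\operatorname{span}(\phi_1,\dots,\phi_{n-1})$. We use three standard facts.
\begin{enumerate}
\item[(a)] $w$ is smooth on $M$ and $w\asymp d(\cdot,\partial M)$, by Hopf's lemma \cite[Lemma 3.4]{GT}.
\item[(b)] For $g\in V_n$ we have $\operatorname{Lip}(g/w)\lesssim\|g\|_{C^2}\lesssim\|H^2g\|_2\lesssim n^2\|g\|_2$. For the first inequality, divide $g$ and $w$ by the normal coordinate near $\partial M$ and use (a). The second is the embedding $W^{4,2}\subset C^2$ together with elliptic regularity \cite[Theorem 8.13]{GT}.
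\item[(c)] $e^{-tH}$ preserves positivity and satisfies the Davies--Gaffney inequality \cite{Da}: for measurable $X,Y\subset M$, we have $\|1_Xe^{-tH}1_Y\|_{L^2\to L^2}\le e^{-d(X,Y)^2/(4\Lambda t)}$.
\end{enumerate}
The last inequality was also used for nodal sets in \cite{St0}.

\begin{proof}[Proof of Theorem \ref{B}]
Normalize $\|f\|_\infty=1$ and assume $L<\infty$. We first test $f$ against $w$, and then against localized copies of $w$.

\smallskip\noindent\emph{A global bound.} We claim that
\begin{equation}\label{I}
\int_M|f|w\lesssim L^2 .
\end{equation}
Apply Steps 1--3 with $r=r_0$ and no collar. By \eqref{Ej}, $|E|\lesssim\sum\ell_j^2\lesssim L^2$. If $P$ or $N$ is empty, then $\int fw=0$ gives $\int|f|w\le2\int_Ew\lesssim L^2$. Otherwise $u$ vanishes at some point $x$, and $B(x,r_0/2)\subset E$. Then $L\gtrsim1$, and \eqref{I} is trivial.

Splitting $M$ at the level $w=\eta$ gives $\|f\|_1\lesssim\eta+L^2/\eta$ for every $\eta>0$, so $\|f\|_1\lesssim L$. This proves the theorem for bounded $n$.

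From now on let $r=Kn^{-1/2}\log n$, with a constant $K$ chosen below, and let $n$ be large enough that $r$ is small. Take $Q_j,E_j,\ell_j$ at this scale. The sets $S_j=\{x:B(x,r)\subset Q_j\}$ cover $M$.

\smallskip\noindent\emph{Low-frequency cutoffs.} We claim that for each $j$ there are functions $h$ and $\chi$ with
\begin{equation}\label{cut}
hw\in V_n,\qquad 1_{S_j}\le\chi\le1_{Q_j},\qquad \|h-\chi\|_\infty\lesssim n^{-3}.
\end{equation}
Put $\rho=d(\cdot,M\setminus Q_j)$ and $t=r/\sqrt n$, so that $tn=r^2/t=K\log n$. Let
\[
v=e^{-t(H-\lambda_1)}\big(w1_{\{\rho\ge r/2\}}\big),\qquad\text{so that}\qquad
w-v=e^{-t(H-\lambda_1)}\big(w1_{\{\rho<r/2\}}\big)
\]
and $0\le v\le w$. Define $h$ by letting $hw$ be the orthogonal projection of $v$ onto $V_n$. Define $\chi_0$ to be $0$ where $\rho\le r/4$, to be $1$ where $\rho\ge3r/4$, and to be $v/w$ elsewhere. By \eqref{spec} and (c),
\[
\|(h-\chi_0)w\|_2\le\|hw-v\|_2+\|v-\chi_0w\|_2\lesssim e^{-ctn}+e^{-cr^2/t}=2n^{-cK},
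\]
where $c>0$ does not depend on $K$. Choose $K=13/c$.

Let $\chi(x)$ be the average of $\chi_0$ over $B(x,s)$ with respect to the measure $w^2\,dx$, where $s=n^{-5}<r/4$. Then $1_{S_j}\le\chi\le1_{Q_j}$. By (a), $\int_{B(x,s)}w^2\gtrsim s^4$. Comparing $h(x)$ with its own average by (b), and then using Cauchy--Schwarz, we get
\[
|h(x)-\chi(x)|\lesssim n^2s+s^{-2}n^{-13}=2n^{-3}.
\]
This proves \eqref{cut}.

\smallskip\noindent\emph{A local bound.} Let $w_j=\max_{Q_j}w$. We have $\int fhw=0$, and $f$ has one sign on $Q_j\setminus E_j$. So \eqref{Ej}, \eqref{I} and \eqref{cut} give
\[
\int_{S_j}|f|w\le\Big|\int_M f(\chi-h)w\Big|+2w_j|E_j|\lesssim n^{-3}L^2+w_j\ell_j^2 .
\]
By (a), $w_j\gtrsim r$ and $|Q_j\cap\{w<\eta w_j\}|\lesssim\eta r^2$ for all $\eta>0$. Indeed, if $d(Q_j,\partial M)\ge r$, then $w\asymp w_j$ on $Q_j$. Otherwise $w_j\asymp r$, and the set lies in a boundary strip of length $O(r)$ and width $O(\eta r)$. Splitting $S_j$ at the level $w=\eta w_j$, we obtain
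\[
\int_{S_j}|f|\lesssim\inf_{\eta>0}\Big(\eta r^2+\frac{\ell_j^2+n^{-3}L^2/r}{\eta}\Big)\lesssim r\ell_j+n^{-3/2}L .
\]
There are $O(r^{-2})=O(n)$ squares. Summing over them gives $\|f\|_1\lesssim rL+n^{-1/2}L\lesssim Ln^{-1/2}\log n$.
\end{proof}

\subsection*{Why regularity is needed in Theorem \ref{B}}
Let $M$ be the hemisphere $0\le\theta,\varphi\le\pi$ in spherical coordinates, with centre $p$. Let $a=\operatorname{diag}(1,16)$ in the orthonormal frame $(e_\theta,e_\varphi)$. This coefficient is discontinuous at two boundary points. By separation of variables, the first two Dirichlet eigenfunctions are multiples of $w=\sin^4\theta\sin\varphi$ and $w\cos\theta$. For small $\varepsilon>0$ let
\[
f=\big(1-\varepsilon^{-1}\sin\theta\big)_++\varepsilon^6-b\,\big(1-\varepsilon^{-3}d(\cdot,p)\big)_+ ,
\]
with $b$ chosen so that $\int fw=0$. Both bumps have integral $\asymp\varepsilon^6$ against $w$, so $b\asymp1$. By symmetry $f$ is also orthogonal to $w\cos\theta$.

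The zero set is a circle of length $O(\varepsilon^3)$. On the other hand $\|f\|_1\asymp\varepsilon^2$, $\|f\|_2\asymp\varepsilon$ and $\|f\|_\infty\asymp1$, so for $n=2$ the right side of \eqref{S} is $\asymp\varepsilon^2/\sqrt{\log(1/\varepsilon)}$. Thus for measurable coefficients the Dirichlet boundary must be counted, as it is in Theorem \ref{A}. The same construction for the Laplacian on the lune $0\le\varphi\le\pi/4$, where $w=\sin^4\theta\sin4\varphi$, shows that it must also be counted for Lipschitz boundaries.

\section{Two by-products}

\subsection*{The transport inequality}
Steps 1--3 also prove \eqref{W}. Let $f$ be continuous with $\int f=0$, $\|f\|_\infty=1$ and $L<\infty$. Since $u$ is $(2/r)$-Lipschitz, \eqref{test} gives
\[
\|f\|_1\le\frac2r\,W_1(f_+,f_-)+CrL\qquad(0<r\le r_0).
\]
Theorem \ref{A}, for the closed or Neumann Laplacian and $n=2$, gives $\|f\|_1\lesssim L$. So we may take $r=c\|f\|_1/L$ with $c$ small, and \eqref{W} follows.

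\subsection*{Higher dimensions}
For Theorem \ref{A}, only the lemma needs a new argument. Let $F$ be continuous on $(0,r)^d$ and let $\ell=\Hh^{d-1}\{F=0\}$. Join $x$ to $y$ by changing one coordinate at a time. The $i$-th segment can meet the zero set only if $(y_1,\dots,y_{i-1},x_{i+1},\dots,x_d)$ lies in the projection of that set along the $i$-th axis. So the pairs $(x,y)$ whose path contains a zero have measure at most $d\,r^{d+1}\ell$. Fixing a suitable $x$, we see that $F$ has one strict sign outside a set of volume at most $d\,r\ell$. Steps 1--4, with $\lambda_n\asymp n^{2/d}$ and $r=r_0n^{-1/d}$, now give
\[
L^*\gtrsim n^{1/d}\,\|f\|_1^2/\|f\|_2^2
\]
on compact connected $d$-manifolds, where $L^*$ is defined using $\Hh^{d-1}$.

\end{document}
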